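\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{thmC}{THEOREM C}
\newtheorem*{corD}{COROLLARY D}
\numberwithin{equation}{section}

\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\POm}{\operatorname{P\Omega}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
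\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\OB}{\mathbf{O}}
\newcommand{\FB}{\mathbf{F}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\tG}{\tilde G}
\newcommand{\tP}{\tilde P}
\newcommand{\tM}{\tilde M}

\title[Commutators and Centers of Sylow Subgroups]{Commutators and Centers of Sylow Subgroups of Small Class or Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$. The character table of $G$ determines the isomorphism type of $P/P'$ if $P$ has class or rank at most $p-2$, and that of $\ZB(P)$ if the rank of $P/\ZB(P)$ is small compared with $p$. For every prime $p$, it determines whether $|P:\ZB(P)|=p^3$.
\end{abstract}

\maketitle

\section{Introduction}

Problem 12 in Brauer's list \cite{B} asks how much the character table of a finite group $G$ reveals about a Sylow $p$-subgroup $P$. Kimmerle and Sandling \cite{KS} showed that the table decides whether $P$ is abelian, and that it then gives the isomorphism type of $P$. For non-abelian $P$, the first invariants to consider are $P/P'$ and $\ZB(P)$. Both are visible in the character table of $P$, but that table is not determined by the table of $G$ (see \cite{MS}). Sambale \cite{S} proved that the table of $G$ gives the exponent of $\ZB(P)$. Navarro and Sambale \cite{NS} proved that it decides whether $|P:P'|=p^2$ and whether $|P:\ZB(P)|=p^2$, and they raised the question of whether $|P'|$ and $|\ZB(P)|$ are always determined. Since then, Moret\'o and Sambale \cite{MS} have detected Sylow subgroups of maximal class, minimal non-abelian Sylow subgroups and, in $p$-constrained groups, $2$-generated ones (see also \cite{KMRS} for $p=3$). Each of these last results recognizes an extreme case. We are not aware of any that goes beyond the index $p^2$ for arbitrary $G$.
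\medskip

Here we answer the question of Navarro and Sambale for ranges of $p$-groups in which the two indices are unbounded. The \emph{rank} of a $p$-group is the least $k$ such that every subgroup can be generated by $k$ elements. Throughout the paper, $G$ and $\tG$ are finite groups with the same character table, $p$ is a prime, $P\in\Syl_p(G)$ and $\tP\in\Syl_p(\tG)$.

\begin{thmA}
Suppose that $P$ has nilpotency class at most $p-2$, or rank at most $p-2$. Then $P/P'\cong\tP/\tP'$.
\end{thmA}

Nothing is assumed about $\tP$, or about the composition factors of $G$. In particular, in this range the character table determines both $|P'|$ and the minimal number of generators of $P$.
\medskip

For the center we prove two results. The first holds for large primes.

\begin{thmB}
For every positive integer $k$ there is a number $p_0(k)$ with the following property. If $p>p_0(k)$ and $P/\ZB(P)$ has rank at most $k$, then $\ZB(P)\cong\ZB(\tP)$.
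\end{thmB}

The second extends \cite[Theorem B]{NS} for every prime.

\begin{thmC}
If $|P:\ZB(P)|\le p^3$, then $|P:\ZB(P)|=|\tP:\ZB(\tP)|$.
\end{thmC}

A group with $|P'|=p^k$ has class at most $k+1$, and a group of order $p^k$ has rank at most $k$. So the three theorems have the following consequence.

\begin{corD}
The character table of $G$ determines whether $|P'|=p^k$, provided that $k\le p-3$. It determines whether $|P:\ZB(P)|=p^k$, provided that $k\le3$ or $p>p_0(k)$.
\end{corD}

We do not settle the general question. Theorem A does not contain \cite[Theorem A]{NS}, since a group with $|P:P'|=p^2$ can have large class and rank, and we do not know whether the condition $|P:P'|=p^3$ is always detected. Our value of $p_0(k)$ is very large.
\medskip

We work with one chief factor at a time. The contribution of an abelian chief factor to $|P:P'|$ or $|\ZB(P)|$ is the number of fixed points of $P$ on certain $G$-orbits. The table tells us which orbits these are, and the difficulty is to count the fixed points. For $P/P'$ we recover the permutation characters of the orbits, and evaluate them on an element that lies in a unique Sylow subgroup of the acting group. Such elements are called \emph{picky}. Their use for counting Sylow subgroups is pointed out in \cite{Mo}, and they appear in the proof of \cite[Corollary 5]{MS}. For $\ZB(P)$ we can only recover the permutation characters on $p'$-elements. By a theorem of Larsen and Pink \cite{LP}, this still gives the number of fixed points up to a bounded factor, which is enough to identify a power of a large prime. All three theorems depend on the classification of finite simple groups.

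\section{Preliminaries on \texorpdfstring{$p$}{p}-Groups}

If $x\in P$ normalizes subgroups $Y\trianglelefteq X\le P$ and $X/Y$ is elementary abelian, then $x$ acts on $X/Y$ as a unipotent linear map. We write $b(P)$ for the largest size of a Jordan block that arises in this way. This number does not increase on passing to sections of $P$.

\begin{lem}\label{jordan}\hfill
\begin{enumerate}[(i)]
\item The number $b(P)$ is at most the class of $P$, at most the rank of $P$, and at most one more than the rank of $P/\ZB(P)$.
\item Suppose that $x\in P$ permutes the factors of a direct product $X=X_1\times\cdots\times X_n\le P$ of non-trivial groups. If $x$ moves some factor, then $b(P)\ge p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be an $x$-invariant elementary abelian section. If $P$ has class $c$, then $(x-1)^c=0$ on $V$. Moreover, $V$ is a section of $P$ and $V/\CB_V(x)$ is a section of $P/\ZB(P)$. This proves (i). If $x$ moves $X_1$ and $1\ne v\in\Omega_1(\ZB(X_1))$, then $v,v^x,\ldots,v^{x^{p-1}}$ are linearly independent in $\Omega_1(\ZB(X))$. This proves (ii).
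\end{proof}

We write $\PSL^\epsilon$ for $\PSL$ if $\epsilon=1$ and for $\PSU$ if $\epsilon=-1$. Outer automorphism groups and Schur multipliers of simple groups are taken from \cite{Atlas}.

\begin{lem}\label{out}
Let $T$ be a non-abelian simple group and $1\ne Q\in\Syl_p(T)$.
\begin{enumerate}[(i)]
\item If $Q$ is abelian, or if $p\ge5$ and $b(Q)\le p-2$, then $\Out(T)$ has cyclic Sylow $p$-subgroups.
\item If $p\ge5$ and $b(Q)\le p-3$, then $p$ does not divide the order of the Schur multiplier of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p=2$ and $Q$ is abelian, then $T$ is $\PSL(2,2^f)$, $\PSL(2,q)$ with $q\equiv\pm3\pmod 8$, ${}^2G_2(q)$ or $J_1$ by \cite{W}, and (i) holds. So let $p$ be odd.

Consider $T=\PSL^\epsilon(m,q)$ with $p\mid\gcd(m,q-\epsilon)$. Let $a\in\{1,2\}$ with $p^a\mid q-\epsilon$, and let $D$ be the group of matrices $\diag(y_1,\ldots,y_p,1,\ldots,1)$ of determinant $1$ with all $y_i^{p^a}=1$. The permutation matrix of a $p$-cycle acts on $D/D^p$ with a single Jordan block of size $p-1$. The scalars in $D$ form a group of order at most $p$, which lies in $D^p$ if $a=2$. Hence $b(Q)\ge p-2$, and $b(Q)\ge p-1$ if $p^2\mid q-\epsilon$.

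For $p\ge5$, these are the only simple groups whose multiplier has order divisible by $p$, and (ii) follows. Suppose that $\Out(T)$ has non-cyclic Sylow $p$-subgroups. Either $T$ is one of the groups above and $q$ is a $p$-th power, which forces $p^2\mid q-\epsilon$, or $p=3$ and $T$ is $\POm^+(8,q)$, $E_6(q)$ or ${}^2E_6(q)$. The latter groups contain $G_2(q)$, whose Sylow $3$-subgroups are non-abelian. This proves (i).
\end{proof}

The next result is due to Gross for odd $p$ and to Glauberman for $p=2$ (see \cite[Lemma 7.2]{NS}).

\begin{lem}\label{gross}
Let $\OB_{p'}(G)=1$ and $Q=P\cap\FB^*(G)$. Suppose that $p>2$, or that $Q$ is abelian and $\FB^*(G)$ is a direct product of non-abelian simple groups. Then $\CB_P(Q)\le Q$.
\end{lem}

\section{Character Tables}

We fix bijections $\chi\mapsto\tilde\chi$ and $g^G\mapsto\tilde g^{\tG}$ between the irreducible characters and the classes of $G$ and $\tG$, such that $\tilde\chi(\tilde g)=\chi(g)$. They respect class sizes and induce an isomorphism $N\mapsto\tilde N$ between the lattices of normal subgroups, with $|\tilde N|=|N|$. They also identify the character tables of $G/N$ and $\tG/\tilde N$. We say that a number or a property is \emph{preserved} if it is the same for corresponding objects in $G$ and $\tG$. An element is \emph{$p$-central} if it lies in the center of some Sylow $p$-subgroup.

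\begin{lem}\label{table}\hfill
\begin{enumerate}[(i)]
\item Corresponding chief factors of $G$ and $\tG$ are isomorphic.
\item If $P$ is abelian, then $P\cong\tP$.
\item The bijection of classes commutes with taking $p$-parts and $p'$-parts.
\item If $x$ is a $p$-element and $y$ is a $p'$-element, then $|x^G\cap\CB_G(y)|$ and $|y^G\cap\CB_G(x)|$ are preserved.
\item If $x$ is $p$-central, then $\tilde x$ is $p$-central of the same order.
\item If $M$ is a minimal normal subgroup of $G$ of order divisible by $p$, then $\CB_G(M)$ corresponds to $\CB_{\tG}(\tM)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) see \cite[Theorem 4.1]{NS}, and for (ii) see \cite{KS}. By \cite[Theorems 8.20 and 8.21]{I}, the table determines the class of $g_{\ell'}$ for every $g\in G$ and every prime $\ell$. Removing the primes $\ell\ne p$ one at a time, we reach $g_p$. This is (iii). The commuting pairs in $x^G\times y^G$ correspond to the elements $g$ with $g_p\in x^G$ and $g_{p'}\in y^G$, so (iv) follows.

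The $p$-central elements are the $p$-elements with class size prime to $p$. If such an element $x$ has order $p^a>1$, then $\NB_G(\langle x\rangle)/\CB_G(x)$ is a $p'$-group. Hence the field generated by the character values at $x$ has degree with $p$-part $p^{a-1}$. This proves (v).

If $M$ is non-abelian, then $\CB_G(M)$ is the largest normal subgroup that meets $M$ trivially. If $M$ is abelian, then $\OB_p(G/\CB_G(M))=1$, so $\CB_G(M)$ is the largest normal subgroup all of whose $p'$-elements centralize $M$. Now (vi) follows from (iv).
\end{proof}

\section{Theorem A and Abelian Chief Factors}

For $j\ge1$ let $\Phi_j(P)=P'P^{p^j}$. The indices $|P:\Phi_j(P)|$ determine the isomorphism type of $P/P'$. The use of Galois automorphisms in the next proof is taken from \cite[Lemma 3]{MS}.

\begin{pro}\label{count}
Let $p$ be odd, and let $M$ be a minimal normal subgroup of $G$ which is a $p$-group. Suppose that $G/\CB_G(M)$ and $\tG/\CB_{\tG}(\tM)$ both have a picky $p$-element. Then $|M:M\cap\Phi_j(P)|$ is preserved for all $j\ge1$.
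\end{pro}

\begin{proof}
Let $C=\{\mu_M:\mu\in\Irr(P/\Phi_j(P))\}$, so that $|C|=|M:M\cap\Phi_j(P)|$. Let $\UC\subseteq\Irr(M)$ be the union of the $G$-conjugates of $C$. The set $C$ is invariant under $\NB_G(P)$, and $G$-conjugate fixed points of $P$ are conjugate under $\NB_G(P)$. Hence $C$ is the set of fixed points of $P$ on $\UC$.

Let $\Gamma$ be the Galois group of $\QQ_{p^j|G|}$ over $\QQ_{p^j|G|_{p'}}$, which is a $p$-group. A $\Gamma$-invariant character of $p'$-degree has a $\Gamma$-invariant irreducible constituent of $p'$-degree. Also, a linear character of $P$ is $\Gamma$-invariant if and only if it is trivial on $\Phi_j(P)$. Applying this to restrictions to $P$ and to characters induced from $P$, we see that $\UC$ consists of the characters of $M$ that lie under some $\Gamma$-invariant $\chi\in\Irr(G)$ of $p'$-degree. Two irreducible characters $\chi,\chi'$ of $G$ lie over the same orbit if and only if $[\chi_M,\chi'_M]\ne0$. So the orbits in $\UC$ correspond to those in the analogous set $\tilde\UC$.

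Let $\OC\subseteq\UC$ be an orbit and $\lambda\in\OC\cap C$. Since $\lambda$ extends to $P$, it extends to its stabilizer $G_\lambda$ by \cite[Theorem 6.26]{I}. Inducing an extension, we obtain $\chi\in\Irr(G)$ with $\chi_M=\sum_{\nu\in\OC}\nu$. Then $[\chi_M,\chi_M]=\chi(1)$, so $\tilde\chi_{\tM}$ is multiplicity-free as well. Let $x\in G$, and let $\OC^x$ be the set of its fixed points. A module affording $\chi$ is the sum of one-dimensional eigenspaces for $M$, which are permuted by $x$. Therefore $\chi(xm)=\sum_{\nu\in\OC^x}\zeta_\nu\nu(m)$ for all $m\in M$, with roots of unity $\zeta_\nu$ depending on $x$. It follows that
\[
|\OC^x|=\frac1{|M|}\sum_{m\in M}|\chi(xm)|^2=\sum_{\psi\in\Irr(G/M)}[\chi\bar\chi,\psi]\,\psi(x).
\]
The same formula holds in $\tG$. Hence $|\UC^x|$ is preserved for every $x\in G$.

We have $C\subseteq\UC^x$ for all $x\in P$. Choose $x\in P$ whose image in $H=G/\CB_G(M)$ is picky, and let $\lambda\in\UC^x$. The stabilizer $H_\lambda$ has $p'$-index in $H$, so it contains a Sylow $p$-subgroup of $H$ that contains the image of $x$. This Sylow subgroup must be the image of $P$, and so $\lambda\in C$. Thus $|C|$ is the minimum of $|\UC^x|$ over the $p$-elements $x$ of $G$, and likewise in $\tG$.
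\end{proof}

To find picky elements we need a fact about simple groups.

\begin{lem}\label{simple}
Let $p\ge5$, and let $T$ be a non-abelian simple group with non-cyclic Sylow $p$-subgroups. If $T$ is not of Lie type in characteristic $p$, then some $p$-element of $T$ normalizes a $p'$-subgroup without centralizing it.
\end{lem}

\begin{proof}
If $T=A_n$, then $n\ge2p$, and we use $(C_2\wr C_p)\cap A_{2p}$. If $T$ is sporadic or the Tits group, then by \cite{Atlas} there are $r\in\{2,3\}$ and a subgroup $X$ of order divisible by $p$ such that $\CB_X(\OB_r(X))\le\OB_r(X)$. For instance, we can take $2^{1+24}.Co_1$ in the Monster and $3^5{:}(2\times M_{11})$ in $Ly$.

Now let $T=\mathbf G^F/\ZB(\mathbf G^F)$, where $\mathbf G$ is simple and simply connected in characteristic $r\ne p$. Centralizers of semisimple elements in $\mathbf G$ are connected. We claim that there is a non-central $p$-element $s\in\mathbf G^F$ whose centralizer is not a torus. If $p$ divides $|\ZB(\mathbf G^F)|$, then $\mathbf G^F=\SL^\epsilon(m,q)$ with $m\ge5$, and we take $s=\diag(\zeta,\zeta^{-1},1,\ldots,1)$ with $\zeta$ of order $p$. Otherwise choose $\langle x,y\rangle\cong C_p^2$ in $\mathbf G^F$. If $\CB_{\mathbf G}(x)$ is not a torus, take $s=x$. If it is, then it is a maximal torus containing $y$. Any root has cyclic image on $\langle x,y\rangle$, so it is trivial on some $1\ne s\in\langle x,y\rangle$. This proves the claim.

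It follows that $s$ centralizes a non-trivial $r$-element of $\mathbf G^F$. By the Borel--Tits theorem, $s$ lies in a proper parabolic subgroup $X$ of $\mathbf G^F$. The centralizer of $\OB_r(X)$ lies in $\OB_r(X)\ZB(\mathbf G^F)$, so $s$ acts non-trivially on $\OB_r(X)$ (see \cite[Theorems 3.1.3 and 2.6.5]{GLS}).
\end{proof}

\begin{pro}\label{picky}
Let $p\ge5$ and $b(P)\le p-2$. Let $M$ be a minimal normal subgroup of $G$ which is a $p$-group. Then $H=G/\CB_G(M)$ and $\tilde H=\tG/\CB_{\tG}(\tM)$ both have a picky $p$-element.
\end{pro}

\begin{proof}
Every $p$-element $x\in H$ satisfies $(x-1)^{p-2}=0$ on $M$, so $x^p=1$. If $x$ normalizes a $p'$-subgroup $R$ without centralizing it, then $\OB_p(R\langle x\rangle)=1$. By \cite[Theorem B]{HH}, the minimal polynomial of $x$ then has degree at least $p-1$, a contradiction. Hence
\begin{equation}\label{hh}
\text{every $p$-element centralizes every $p'$-subgroup that it normalizes.}
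\end{equation}
Let $E=\OB^{p'}(H)$ and $Z=\OB_{p'}(E)$. Then $Z\le\ZB(E)$, and \eqref{hh} also holds in $\bar E=E/Z$. Since $\OB_p(H)=1$, we have $\OB_p(\bar E)=\OB_{p'}(\bar E)=1$. So $\FB^*(\bar E)=T_1\times\cdots\times T_n$ with $n\ge0$, where the $T_i$ are non-abelian simple groups of order divisible by $p$. They are normal in $\bar E$ by Lemma \ref{jordan}(ii). By Lemma \ref{simple}, each $T_i$ has cyclic Sylow $p$-subgroups or is of Lie type in characteristic $p$.

We claim that $\bar E=T_1\times\cdots\times T_n$. Otherwise some $p$-element of $\bar E$ induces an outer automorphism on some $T=T_i$. As $p\ge5$, the group $T$ is of Lie type, say in characteristic $r$. Suppose that $r\ne p$, and let $U\in\Syl_r(T)$. By the Frattini argument, some $p$-element of $\NB_{\bar E}(U)$ induces an outer automorphism on $T$. It centralizes $U$ by \eqref{hh}, contrary to \cite[Corollary 3.1.4]{GLS}. So $r=p$, and $\bar E$ induces a conjugate of a field automorphism of order $p$. By the normal basis theorem, this automorphism has a Jordan block of size $p$ on the center of a root subgroup. This contradicts $b(P)\le p-2$, and the claim follows.

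The groups $H$ and $\tilde H$ have the same character table by Lemma \ref{table}(vi), and $\tilde E=\OB^{p'}(\tilde H)$. By Lemma \ref{table}(iv), every $p$-element of $\tilde H$ centralizes $\tilde Z$, so $\tilde Z\le\ZB(\tilde E)$. Also $E/Z$ is a direct product of minimal normal subgroups of $H/Z$, so $\tilde E/\tilde Z\cong E/Z$ by Lemma \ref{table}(i).

Each $T_i$ has a picky $p$-element, namely a generator of a cyclic Sylow subgroup or a regular unipotent element. The product of these elements is picky in $E/Z$. Since $Z$ is a central $p'$-subgroup of $E$, the $p$-element above it is picky in $E$, and hence in $H$. The same argument applies to $\tilde H$.
\end{proof}

\section{Proof of Theorem A}

It remains to treat the non-abelian chief factors. The main point is to control the action of $\tP$ on the simple components, since we have made no assumption on $\tP$.

\begin{pro}\label{nonab}
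Let $p\ge5$ and $b(P)\le p-2$. Let $M=T_1\times\cdots\times T_n$ be a minimal normal subgroup of $G$, where $T_i\cong T$ is non-abelian simple of order divisible by $p$. Write $\tM=\tilde T_1\times\cdots\times\tilde T_n$. Then $P$ normalizes every $T_i$, and $\tP$ normalizes every $\tilde T_i$.

Moreover, let $P_i\le\Aut(T_i)$ be the group induced by $P$, let $Q_i=P\cap T_i\le P_i$, and define $\tP_i$ and $\tilde Q_i$ similarly. Then $P_i/Q_i$ is cyclic, and there is an isomorphism $P_i\to\tP_i$ that maps $Q_i$ onto $\tilde Q_i$.
\end{pro}

\begin{proof}
By Lemma \ref{table}(vi), we may assume that $\CB_G(M)=1=\CB_{\tG}(\tM)$. By Lemma \ref{jordan}(ii), the group $E=\OB^{p'}(G)$ normalizes every $T_i$. Since $G/E$ is transitive on the components, $p\nmid n$.

The Sylow $p$-subgroups of $\Out(T)$ are cyclic by Lemma \ref{out}. If they are normal, let $R=M$. If not, then $T=\PSL^\epsilon(m,q)$, and a field automorphism of $p$-power order acts non-trivially on the group of outer diagonal automorphisms. That group is cyclic of order $\gcd(m,q-\epsilon)$, which is prime to $p$. Hence $m\ge2p+1\ge11$. In this case let $R=E\cap\PGL^\epsilon(m,q)^n$. In both cases, $R\trianglelefteq G$ and $E/R$ is a $p$-group.

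We claim that $\tilde R$ normalizes every $\tilde T_i$. Only the second case needs a proof. Let $X\subseteq\PGL^\epsilon(m,q)$ be the set of images of the conjugates of the matrices $\diag(\zeta,1,\ldots,1)$ with $\zeta^{q-\epsilon}=1$. This set is $\Aut(T)$-invariant, it meets every coset of $T$, and $|X|\le q^{2m}$. So every coset of $M$ in $R$ contains an element $y\in X^n$, and then $|y^G\cap yM|\le q^{2mn}$. The number $|y^G\cap yM|=|y^G|/|(yM)^{G/M}|$ is preserved. Hence every coset of $\tM$ in $\tilde R$ contains an element $\tilde y$ with $|\tM:\CB_{\tM}(\tilde y)|\le q^{2mn}$.

If the claim is false, then all orbits of $\tilde R$ on the components have length at least $2$. By the orbit counting lemma, some coset of $\tM$ in $\tilde R$ fixes at most $n/2$ components, and so it has at most $3n/4$ cycles. Every element $\tilde y$ of this coset satisfies $|\CB_{\tM}(\tilde y)|\le|T|^{3n/4}$. Therefore $|T|\le q^{8m}$. But $T$ has $q^{m(m-1)}$ unipotent elements and $m\ge11$. This contradiction proves the claim.

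Now $\tilde E=\OB^{p'}(\tG)$ acts on the components as a $p$-group. Its orbits have equal length, and this length divides $n$. So $\tilde E$, and hence $\tP$, normalizes every $\tilde T_i$.

The group $P_i/Q_i$ is a Sylow $p$-subgroup of the image of $\NB_G(T_i)$ in $\Out(T_i)$. It is therefore cyclic, of order independent of $i$. Since $PM/M$ is a subdirect product of the groups $P_i/Q_i$, it is abelian of exponent $|P_i:Q_i|$. The same holds in $\tG$. By Lemma \ref{table}(ii) applied to $G/M$, we get $|P_i:Q_i|=|\tP_i:\tilde Q_i|$. Identify $T_i$ and $\tilde T_i$ with $T$. As $\Out(T)$ has cyclic Sylow $p$-subgroups, $TP_i$ and $T\tP_i$ are conjugate in $\Aut(T)$. Hence so are their Sylow subgroups $P_i$ and $\tP_i$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $p\le3$, then $P$ is abelian and Lemma \ref{table}(ii) applies. So let $p\ge5$. By Lemma \ref{jordan}, we have $b(P)\le p-2$. Assuming only this inequality, we prove by induction on $|G|$ that $|P:\Phi_j(P)|$ is preserved for all $j\ge1$.

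Let $M$ be a minimal normal subgroup of $G$, and let $Q=P\cap M$. Then
\[
|P:\Phi_j(P)|=|P/Q:\Phi_j(P/Q)|\cdot|Q:Q\cap\Phi_j(P)|,
\]
and the first factor is preserved by induction. For the second factor we may assume that $p$ divides $|M|$. If $M$ is abelian, we apply Propositions \ref{count} and \ref{picky}.

Let $M$ be non-abelian, and use the notation of Proposition \ref{nonab}. Since $P_i/Q_i$ is cyclic, $P_i'=[Q_i,P_i]$. The transfer $T_iP_i\to P_i/P_i'$ is trivial on $T_i$, and its composite with the projection onto $P_i/Q_i$ is surjective. So its image is a complement to $Q_i/P_i'$. Hence every $P_i$-invariant linear character of $Q_i$ extends to a linear character of $P_i$ of the same order. We inflate these extensions to $P$ and multiply them. This shows that every $P$-invariant linear character of $Q$ of order dividing $p^j$ extends to a character of $P/\Phi_j(P)$. Therefore
\[
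|Q:Q\cap\Phi_j(P)|=\prod_{i=1}^n|Q_i:P_i'Q_i^{p^j}|.
\]
The same formula holds in $\tG$, and the right hand side is preserved by Proposition \ref{nonab}.
\end{proof}

\section{Detecting the Center for Large Primes}

Fix $j\ge1$ and let $Y=\Omega_j(\ZB(P))$. For a chief factor $M=A/B$ of $G$, we set $Y_M=(Y\cap A)B/B$. Then $|Y|$ is the product of the numbers $|Y_M|$ over any chief series. We call a class of $G/B$ \emph{liftable} if it meets $Y_M$, and we write $\bar G=G/B$ and $\bar P=PB/B$.

\begin{lem}\label{lift}
Liftability is preserved. If $v\in\ZB(\bar P)$ lies in a liftable class, then
\[
v^{\bar G}\cap Y_M=v^{\bar G}\cap\ZB(\bar P)=v^{\NB_{\bar G}(\bar P)}.
\]
\end{lem}

\begin{proof}
A class is liftable if and only if it is the image of a class of $p$-central elements of $G$ that lie in $A$ and have order dividing $p^j$. This is preserved by Lemma \ref{table}(v). The second equality is Burnside's fusion lemma. The first holds because $Y_M\le\ZB(\bar P)$ is invariant under $\NB_{\bar G}(\bar P)=\NB_G(P)B/B$.
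\end{proof}

We use \cite[Theorem 0.2]{LP} in the following form. For every $d\ge3$ there is a number $J(d)\ge d$ such that every $L\le\GL(d,p)$ with $\OB_p(L)=1$ has normal subgroups $L_2\le L_1$ with these properties:
\begin{itemize}
\item $|L:L_1|\le J(d)$;
\item $L_1/L_2$ is a direct product of simple groups of Lie type in characteristic $p$;
\item $L_2$ is an abelian $p'$-group.
\end{itemize}
If $p>J(d)$, then $L_1$ contains all $p$-elements of $L$. These elements centralize $L_2$, since they permute its at most $d$ homogeneous components over $\bar\FF_p$.

\begin{lem}\label{estimate}
Let $p>J(d)$ and $c=4^{d^2}d!\,J(d)$. Let $L\le H\le\GL(d,p)$ and $S\in\Syl_p(L)$. Let $\kappa(L)$ be the number of $H$-classes of $p'$-elements that meet $L$. Then
\[
c^{-1}|\NB_L(S):S|\le\kappa(L)\le c\,|\NB_L(S):S|.
\]
\end{lem}

\begin{proof}
A complement to $S$ in $\NB_L(S)$ is a $p'$-group, so it has an abelian subgroup of index at most $J(d)$. That subgroup is diagonalizable over $\bar\FF_p$, so at most $d!$ of its elements have a given characteristic polynomial. This proves the lower bound.

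Let $l(L)$ be the number of classes of $p'$-elements of $L$. Since $\kappa(L)\le l(L)$, it suffices to bound $l(L)/|\NB_L(S):S|$. This ratio does not change if we replace $L$ by $L/\OB_p(L)$, which acts faithfully on the semisimplification of the natural module. So assume that $\OB_p(L)=1$. By Clifford theory for Brauer characters, and since $S$ centralizes $L_2$, we have
\[
l(L)\le J(d)\,|L_2|\,l(L_1/L_2),\qquad |\NB_L(S)|\ge|L_2|\,|\NB_{L_1/L_2}(SL_2/L_2)|.
\]
Let $T$ be a simple factor of $L_1/L_2$, of absolute rank $r$ over $\FF_q$, and let $U\in\Syl_p(T)$. The simply connected cover of $T$ has $q^r$ semisimple classes, a maximally split torus of order at least $(q-1)^r$, and a center of order at most $r+1$. As $q\ge5$, we obtain
\[
\frac{l(T)}{|\NB_T(U):U|}\le\frac{(r+1)q^r}{(q-1)^r}\le4^r.
\]
Since $p^r\le|U|$ and $|S|\le p^{d^2}$, the ranks of the simple factors add up to at most $d^2$. The upper bound follows.
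\end{proof}

\begin{lem}\label{dim}
Let $k\ge1$, $m=k(k+1)/2$, $d=k(m+2)$ and $p>J(d)$. Let $H$ act faithfully and irreducibly on an $\FF_p$-space $M$, and let $1\ne S\in\Syl_p(H)$. If $S$ has rank at most $k$ and $\dim M/\CB_M(S)\le k$, then $\dim M\le d$.
\end{lem}

\begin{proof}
Every $x\in S$ satisfies $(x-1)^{k+1}=0$, so $S$ has exponent $p$. A maximal abelian normal subgroup of $S$ is self-centralizing and elementary abelian of order at most $p^k$. Hence $|S|\le p^m$. As $\OB_p(H)=1$, there are $m+1$ conjugates of $S$ with trivial intersection. Let $X$ be the group they generate, and let $L$ be generated by $X$ and an arbitrary further conjugate of $S$. Then $\OB_p(X)=\OB_p(L)=1$. So $L$ acts faithfully on $M/\CB_M(L)$, which has dimension at most $d$. Since $L$ is generated by $p$-elements, $L=L_1$ and $L_2\le\ZB(L)$.

The group $\bar X=XL_2/L_2$ contains a Sylow $p$-subgroup of $L/L_2$, and $\OB_p(\bar X)=1$. Let $T$ be a simple factor of $L/L_2$. If the projection of $\bar X$ to $T$ is a proper subgroup, then it lies in a proper parabolic subgroup by Tits' lemma \cite[Theorem 2.6.7]{GLS}. The unipotent radical of this parabolic is then a non-trivial normal $p$-subgroup of $\bar X$, which is impossible. So the projection is onto, and $1\ne\bar X\cap T\trianglelefteq T$. It follows that $XL_2=L$, whence $X=L$. Thus $X$ contains all conjugates of $S$, that is, $X=\OB^{p'}(H)$. Then $\CB_M(X)=0$ and $\dim M\le k(m+1)$.
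\end{proof}

\begin{proof}[Proof of Theorem B]
Take $d$ as in Lemma \ref{dim} and $c$ as in Lemma \ref{estimate}, and set $p_0(k)=c^4$. Then $b(P)\le k+1\le p-3$. We may assume that $\OB_{p'}(G)=1=\OB_{p'}(\tG)$. By Lemmas \ref{out}(ii) and \ref{table}(i), the components of $G$ and $\tG$ are simple. So $\FB^*(G)=\OB_p(G)\times M_1\times\cdots\times M_s$, where the $M_i$ are the non-abelian minimal normal subgroups of $G$. By Lemma \ref{gross},
\[
\ZB(P)=(\ZB(P)\cap\OB_p(G))\times(\ZB(P)\cap M_1)\times\cdots\times(\ZB(P)\cap M_s),
\]
and likewise in $\tG$. For $M\in\{M_1,\ldots,M_s\}$ we have $\ZB(P)\cap M=\prod_i\CB_{Q_i}(P_i)$ in the notation of Proposition \ref{nonab}. By that proposition, this group is isomorphic to $\ZB(\tP)\cap\tM$. It remains to show that $|Y_M|$ is preserved for every $j$ and every chief factor $M=A/B$ with $A\le\OB_p(G)$.

Let $H=G/\CB_G(M)$, and let $S$ be the image of $P$ in $H$. If $S=1$, then $Y_M$ is the union of the liftable classes, in both groups, and we are done. So let $S\ne1$. Both $S$ and $M/\CB_M(S)$ are sections of $P/\ZB(P)$. Hence $|\tM|=|M|\le p^d$ by Lemma \ref{dim}.

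Let $v\in Y_M$ and $L=\CB_H(v)$. By Lemma \ref{lift}, the class of $v$ meets $Y_M$ in $|\NB_H(S):\NB_L(S)|$ elements. By Lemma \ref{estimate}, this number is within a factor $c^2$ of $\kappa(H)/\kappa(L)$, and the same applies in $\tG$. The number $\kappa(H)$ is preserved by parts (iii) and (vi) of Lemma \ref{table}. If $y\in G/B$ is a $p'$-element, then the class of its image in $H$ meets $L$ if and only if $y$ commutes with a conjugate of $v$. So $\kappa(L)$ is preserved by Lemma \ref{table}(iv). Summing over the liftable classes, we find that $|Y_M|$ and $|\tilde Y_{\tM}|$ differ by a factor of at most $c^4<p$. Both are powers of $p$, so they are equal.
\end{proof}

\section{Centers of Index \texorpdfstring{$p^3$}{p3}}

In this section $p$ is arbitrary. We begin with an elementary lemma on transvections.

\begin{lem}\label{hyper}
Let $H$ act faithfully and irreducibly on an $\FF_p$-space $M$, and let $S\in\Syl_p(H)$. If $\CB_M(S)$ is a hyperplane, then $|M|=p^2$.
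\end{lem}

\begin{proof}
Every non-trivial $p$-element $x\in H$ is a transvection, with \emph{axis} $\CB_M(x)$ and \emph{center} $[M,x]$. If the center of $x$ lies in the axis of $y$, then $\langle x,y\rangle$ is a $p$-group, so $x$ and $y$ have the same axis. Since $\CB_M(\OB^{p'}(H))=0$, we can choose $x$ and $y$ with different axes. Their centers then span a plane $U$, on which $\langle x,y\rangle$ induces $\SL(2,p)$. So every one-dimensional subspace of $U$ is the center of a transvection whose axis contains $U_0=\CB_M(\langle x,y\rangle)$. The axis of any transvection in $H$ meets $U$ non-trivially, and therefore it contains $U_0$. Hence $U_0=0$. As $U_0$ has codimension $2$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem C]
It suffices to show that $|\ZB(\tP)|\ge|\ZB(P)|$, since we can then exchange $G$ and $\tG$. We may assume that $\OB_{p'}(G)=1$.

Let $G_0\trianglelefteq G$ consist of the elements that centralize $\OB_p(G)$ and normalize every component of $G$. A component meets $P$ in a non-central subgroup, so $\ZB(P)\le G_0$. By the Schreier conjecture, $G_0\FB^*(G)/\FB^*(G)$ is solvable. Choose a chief series of $G$ through
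\[
\OB_p(G)\le\FB^*(G)\le G_0\FB^*(G).
\]
We use the notation of the previous section with $j$ so large that $Y=\ZB(P)$ and $\tilde Y=\ZB(\tP)$. We show that $|\tilde Y_{\tM}|\ge|Y_M|$ for every factor $M=A/B$ of this series. If $Y_M\ne1$, then $\tilde Y_{\tM}\ne1$ by Lemma \ref{lift}. So we may assume that $|Y_M|\ge p^2$.
\medskip

\textbf{Case 1:} $M$ is abelian.\\
Let $S=P/\CB_P(M)$. If $S=1$, then $Y_M$ is the union of the liftable classes, in both groups, and we are done. So let $S\ne1$. Since $\CB_P(M)$ contains $\ZB(P)$ and $P\cap A$, we have
\[
|S|\cdot|M:\CB_M(S)|\le|S|\cdot|M:Y_M|\le|P:\ZB(P)|\le p^3.
\]
As $|M|>|Y_M|\ge p^2$, Lemma \ref{hyper} shows that $|M:\CB_M(S)|\ge p^2$. Hence $|S|=p$, and $Y_M=\CB_M(S)$ has index $p^2$ in $M$. In particular, all $p$-central classes of $G/B$ in $M$ are liftable. By Lemma \ref{lift}, $\tilde Y_{\tM}=\CB_{\tM}(\tP)$.

Let $x\in P\setminus\CB_P(M)$. Then $\CB_P(x)>\ZB(P)$, so $|x^G|_p\le p^2$. We may take $\tilde x\in\tP$, and then $\tilde x$ generates $\tP/\CB_{\tP}(\tM)$ by Lemma \ref{table}(vi). The index $|\tM:\CB_{\tM}(\tilde x)|$ divides $|\tilde x^{\tG}|$. Therefore $|\tM:\tilde Y_{\tM}|\le p^2$, as required.
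\medskip

If $M$ is non-abelian, then it lies between $\OB_p(G)$ and $\FB^*(G)$ by our choice of the series. So $A=BK$, where $K$ is the product of a conjugacy class of $n$ components. We have $[B,K]=1$, and $B\cap K=\ZB(K)$ is a $p$-group. Let $T$ be the simple quotient of one of these components, and let $R=P\cap K$ and $\tilde R=\tP\cap\tilde K$. Note that $Y_M\le\ZB(R)B/B$.
\medskip

\textbf{Case 2:} $M$ is non-abelian and $R$ is abelian.\\
By transfer, $\ZB(K)=1$ (see \cite[Lemma 2.1]{NS}). So $K\cong\tilde K\cong T^n$ are minimal normal subgroups, $|Y_M|=|\CB_R(P)|$ and $|\tilde Y_{\tM}|=|\CB_{\tilde R}(\tP)|$. To compare these numbers we may assume that $\CB_G(K)=1$. By Lemma \ref{gross}, we then have $\CB_P(R)=R$ and $\ZB(P)=\CB_R(P)$, and likewise in $\tG$. If $P=R$, there is nothing to prove. If $|P:R|=p$, then $|\CB_G(x)|_p=p|\ZB(P)|$ for every $p$-element $x\notin K$. This holds in both groups, so $|\ZB(P)|$ is preserved (compare the proof of \cite[Theorem 7.5]{NS}).

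The only other possibility is that $|P:R|=p^2$ and $|R:\ZB(P)|=p$. An element $x\in P$ that moves a component has $|R:\CB_R(x)|\ge|T|_p^{p-1}>p$. So $P$ normalizes every component, and it induces on each of them a Sylow $p$-subgroup of the group induced by the normalizer in $G$. Hence $|R:\ZB(P)|$ is an $n$-th power, and $n=1$. Now $P/R$ embeds in $\Hom(R/\ZB(P),\ZB(P))$, so $\Out(T)$ contains $C_p^2$. This contradicts Lemma \ref{out}(i).
\medskip

\textbf{Case 3:} $M$ and $R$ are non-abelian.\\
Since $p^{2n}\le|R:\ZB(R)|\le p^3$, the group $K$ is quasisimple. A quasisimple group with $|R:\ZB(R)|=p^2$ has $|R|=p^3$ by \cite[Lemmas 7.3 and 7.4]{NS}, and this contradicts $|Y_M|\ge p^2$. So $|R:\ZB(R)|=p^3$. It follows that $P=R\,\ZB(P)$ and $|Y_M|=|\ZB(R):\ZB(K)|$.

We claim that $\tilde K\cong K$. By Lemma \ref{table}(i), $\tilde K$ is perfect, so it is generated by $p'$-elements. By Lemma \ref{table}(iv), these centralize the subgroup corresponding to $\ZB(K)$. Hence $\tilde K$ is a quasisimple cover of $T$ of order $|K|$. This proves the claim if the multiplier of $T$ has a cyclic Sylow $p$-subgroup. Otherwise, either $p=3$ and $T=\PSU(4,3)$, or $p=2$ and $T$ is one of
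\[
\Sz(8),\quad\PSL(3,4),\quad\PSU(6,2),\quad{}^2E_6(2),\quad\POm^+(8,2),\quad\POm^+(4m,q),
\]
with $m\ge2$ and $q$ odd. Except for $\Sz(8)$, the center of a Sylow $p$-subgroup of $T$ has index greater than $p^3$. (The index is $3^5$ for $\PSU(4,3)$, and the other groups involve $\PSL(3,4)$ or $A_8$, where it is $16$ or $32$.) So $T=\Sz(8)$. An outer automorphism permutes the three involutions of its multiplier transitively, so its covers are determined by their orders. The claim follows.

Since $P=R\,\ZB(P)$, every $p$-element of $G/K$ is the image of a $p$-central element of $G$. The same is then true for $\tG/\tilde K$. By the Frattini argument, $\tilde K\CB_{\tG}(\tilde R)$ is normal in $\tG$. It contains all $p$-central elements, and hence all $p$-elements. So $\tP$ lies in $\NB_{\tilde K}(\tilde R)\CB_{\tG}(\tilde R)$, in which $\tilde R\,\CB_{\tG}(\tilde R)$ is a normal subgroup of $p'$-index. Therefore $\tP$ centralizes $\ZB(\tilde R)$, and
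\[
|\tilde Y_{\tM}|\ge|\ZB(\tilde R):\ZB(\tilde K)|=|\ZB(R):\ZB(K)|=|Y_M|.\qedhere
\]
\end{proof}

\end{document}
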